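\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\pa}[1]{\langle #1\rangle}

\title{The Harmonic Prior Is Ensemble Minimax for Arbitrary Unequal Variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard hierarchical Bayes analysis of normal means puts a flat prior on the model variance. This induces Stein's harmonic prior on the means. When the sampling variances are unequal, numerical work has suggested that the resulting predictor improves on the direct estimator for every value of the model variance, but a proof has been missing. We treat the prior as an adjustment factor for the residual likelihood and derive exact risk identities in which the factor enters through its logarithmic derivative. For arbitrary sampling variances, we show that (i) the harmonic prior predictor is ensemble minimax, whether it shrinks toward zero or toward an estimated common mean, (ii) its suitably weighted excess risk over the best linear unbiased predictor is at most 2 for any covariates, and (iii) a modified factor gives a predictor that dominates the direct estimator in every area, again for any covariates. No large-sample approximation is used.
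\end{abstract}

\section{Introduction}

Shrinkage is used to improve many noisy estimates at once, such as poverty rates of small areas, outcome rates of hospitals, or treatment effects in a group of studies. A user who gives up a direct estimate for a model-based one would like a guarantee that, at least when the model holds, nothing is lost. For equal sampling variances, such guarantees go back to James and Stein (1961). In practice the variances are rarely equal.

We work with the model of Fay and Herriot (1979).

\vskip .1in
\noindent{\bf The Area Level Model}
\begin{description}
\item Level 1: $y_i\mid\theta_i\stackrel{\rm ind}{\sim}N(\theta_i,D_i)$;
\item Level 2: $\theta_i\stackrel{\rm ind}{\sim}N(x_i'\beta,A)$, for $i=1,\dots,m$.
\end{description}
The sampling variances $D_i>0$ are known, while $\beta\in R^p$ and $A\ge0$ are unknown. Write $D=\diag(D_1,\dots,D_m)$ and $X'=(x_1,\dots,x_m)$. We allow $p=0$, which means that the Level 2 mean is zero. The mean squared error (MSE) matrix of a predictor $\hat\theta$ is $M(\hat\theta)=E(\hat\theta-\theta)(\hat\theta-\theta)'$, where the expectation is over both levels. Its $i$th diagonal element is $M_i(\hat\theta)$. The direct estimator $y$ has $M(y)=D$.

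Let $\hat\theta^{BLUP}(A)$ be the best linear unbiased predictor (BLUP) for known $A$, and let $L_{RE}$ be the residual likelihood. A flat prior on $\beta$ and a prior $h$ on $A$ give the hierarchical Bayes predictor
\begin{equation}\label{HB}
\hat\theta^{h}=\int_0^\infty\hat\theta^{BLUP}(a)\,\pi(a\mid y)\,da,\qquad \pi(a\mid y)\propto h(a)L_{RE}(a).
\end{equation}
We write $\hat\theta^{H}$ when $h\equiv1$. This choice requires $m\ge p+3$. For $p=0$ it corresponds to the harmonic prior $\|\theta\|^{2-m}$.

A predictor is {\it ensemble minimax} if $\sum_iM_i(\hat\theta)\le\sum_iD_i$ for all $\beta$ and $A$. The right side is the minimax value, being the limit of the Bayes risk as $A\to\infty$. The criterion comes from Efron and Morris (1973) and Morris (1983), and the name from Brown, Nie and Xie (2011). It is preferred to minimaxity for fixed $\theta$ because the latter tends to force less shrinkage on the noisier estimates; see Morris and Lysy (2012) and Tan (2015).

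For $p=0$, the superharmonicity argument of Stein (1981) shows that $\hat\theta^H$ improves on $y$ when the squared errors are weighted by $D_i^{-2}$. These weights discount the areas that most need shrinkage. Morris and Lysy (2012) advocated $\hat\theta^H$ for unequal variances. They found numerically, for a set of hospital data, that it improves on $y$ in every component, and they called for more theory. Brown et al.\ (2011) proved ensemble minimaxity for several explicit empirical Bayes rules that shrink toward zero or toward a common mean. Maruyama, Brown and George (2022) obtained an admissible ensemble minimax Bayes rule, but under a prior that is not exchangeable. Its shrinkage factors are proportional to $D_i$, so they do not follow the factors $D_i/(A+D_i)$ of the BLUP. Second-order approximations for hierarchical Bayes predictors are available for large $m$ and bounded variances (Datta, Rao and Smith 2005). To our knowledge, it has remained open whether $\hat\theta^H$ itself is ensemble minimax for arbitrary $D_i$.

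In this paper, we answer this question affirmatively. We establish the following properties, with no restriction on the $D_i$:
\begin{description}
\item Property 1: For any covariates, a weighted sum of the excess MSEs of $\hat\theta^H$ over the BLUP is at most 2, and this constant is attained.
\item Property 2: $\hat\theta^H$ is ensemble minimax when it shrinks toward zero or toward an estimated common mean. With weights $D_i^{-1}$, it dominates $y$ for any covariates.
\item Property 3: When it shrinks toward zero, $\hat\theta^H$ improves on $y_i$ in every area, with at most one possible exception.
\item Property 4: With $h(A)=A^{1/2}$ and $m\ge p+4$, the predictor $\hat\theta^h$ dominates $y$ in MSE matrix for any covariates.
\end{description}

Property 4 draws on an idea of Hirose and Lahiri (2017), who built on the adjusted likelihoods of Li and Lahiri (2010) and Morris and Tang (2011). They multiply $L_{RE}$ by an area specific factor, find how the bias of the estimated shrinkage factor depends on the logarithmic derivative of that factor, and solve a differential equation to remove the leading term. We borrow the area specific factor, and our equation (\ref{ode}) resembles theirs, with the risk in place of the bias. We average over the adjusted likelihood instead of maximizing it, which allows exact identities to replace their expansions. The identities come from Gaussian integration by parts, in the form of Stein (1981) and of the Ornstein--Uhlenbeck calculus (Bakry, Gentil and Ledoux 2014).

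In Section 2, we derive the adjustment and state our two theorems. Section 3 treats equal variances, and Section 4 relates our results to the second-order theory. Section 5 describes what remains open. The proofs are in the Appendix.

\section{Adjusted Likelihoods and the Exact Risk}

Put $k=m-p$. Let $U$ be an $m\times k$ matrix such that
$$U'X=0,\qquad U'U=I_k,\qquad U'DU=\diag(d_1,\dots,d_k),\qquad 0<d_1\le\dots\le d_k.$$
The residual contrasts $z=U'y$ are independent, with $z_j\sim N(0,A+d_j)$. We have the standard formulas
\begin{align*}
L_{RE}(a)&\propto\prod_{j=1}^k(a+d_j)^{-1/2}\exp\Big\{-\frac{z_j^2}{2(a+d_j)}\Big\},\\
\hat\theta^{BLUP}(a)&=y-DU\diag\{(a+d_j)^{-1}\}z.
\end{align*}
From now on $A$ is the true value, $a$ is the variable of integration, and $\pa{f}=\int f(a)\pi(a\mid y)\,da$. Define
$$u_j=\frac{z_j}{\sqrt{A+d_j}},\qquad r_j(a)=\frac{A+d_j}{a+d_j},\qquad \rho_j=\pa{r_j},\qquad R_j=E[u_j^2(1-\rho_j)^2].$$
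Thus $\rho_j$ is the ratio of the estimated shrinkage factor of the $j$th contrast to its true value $b_j=d_j/(A+d_j)$. The quantity $R_j$ is the relative savings loss of Efron and Morris (1973) for that contrast. Lemma \ref{canon} in Appendix A gives
\begin{equation}\label{mse}
M(\hat\theta^h)=D-DU\diag\Big(\frac{1-R_j}{A+d_j}\Big)U'D,\qquad 1-R_j=E[u_j^2\rho_j(2-\rho_j)].
\end{equation}
We therefore need upper bounds on the $R_j$.

Let $\eta(a)=(a-A)\,\partial\log h(a)/\partial a$. Lemma \ref{ident} shows that
\begin{equation}\label{sum}
\sum_{j=1}^kR_j=2+2E\pa{\eta}-2A\,E[\pi(0\mid y)].
\end{equation}
For the flat prior $\eta=0$, so the $R_j$ sum to at most 2. This alone does not settle our problem, because a single area with a large $D_i$ can carry nearly all of the risk. We combine (\ref{sum}) with an exact comparison of pairs of contrasts, and obtain the following result.

\begin{thm}\label{flat}
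Let $m\ge p+3$. Under condition R1 of Appendix A, for all $D_1,\dots,D_m>0$, all $\beta$ and all $A\ge0$, we have:
\begin{description}
\item (i) $\displaystyle\sum_{i=1}^m\frac{A+D_i}{D_i^2}\big\{M_i(\hat\theta^H)-M_i(\hat\theta^{BLUP}(A))\big\}=2-2A\,E[\pi(0\mid y)]\le2$;
\item (ii) $\sum_iM_i(\hat\theta^H)<\sum_iD_i$, if $p=0$ or if $X$ is a single column of ones;
\item (iii) $\sum_iM_i(\hat\theta^H)/D_i<m$, for every $X$;
\item (iv) if $p=0$ and $D_1\le\dots\le D_m$, then $M_i(\hat\theta^H)<D_i$ for every $i\ge3$ and for at least one $i\in\{1,2\}$.
\end{description}
\end{thm}
For the proof, see Appendix B.

We next look for a factor that makes every $R_j$ smaller than one. Write $\pa{f}_j=\pa{r_jf}/\rho_j$ for the mean under the further adjusted likelihood $h(a)L_{RE}(a)/(a+d_j)$. Lemma \ref{ident} also shows that
\begin{equation}\label{key}
E\big[u_j^2\rho_j\{3-\rho_j+\pa{\eta}+\pa{\eta}_j\}\big]>0.
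\end{equation}
In view of (\ref{mse}), we want the expression in braces to be at most a positive multiple of $2-\rho_j$. Since $\pa{r_j}_j\ge\rho_j$, it is at most $2(2-\rho_j)$ when $\eta=(1-r_j)/2$. This requirement is the differential equation
\begin{equation}\label{ode}
\frac{\partial\log h(a)}{\partial a}=\frac{1}{2(a+d_j)},
\end{equation}
with solution $h(a)\propto(a+d_j)^{1/2}$. The solution depends on $j$, but it turns out that its limit $a^{1/2}$ as $d_j\to0$ serves all the contrasts at once.

\begin{thm}\label{power}
Let $h(a)=a^\gamma$, and assume R1.
\begin{description}
\item (i) If $\gamma\ge1/2$ and $m>p+2+2\gamma$, then $D-M(\hat\theta^h)$ is nonnegative definite with rank $m-p$, for all $D$, $X$, $\beta$ and $A$. The weighted excess risk in Theorem \ref{flat}(i), computed for $\hat\theta^h$, is at most $2+2\gamma$.
\item (ii) If $m\ge p+3$ and $\tilde\theta=y+\frac23(\hat\theta^H-y)$, then $D-M(\tilde\theta)$ is nonnegative definite with rank $m-p$, for all $D$, $X$, $\beta$ and $A$.
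\item (iii) If $-1<\gamma<0$, $p=0$ and $m\ge3$, there are $D$ and $A$ for which $M_1(\hat\theta^h)>D_1$.
\end{description}
\end{thm}
For the proof, see Appendix C.

In parts (i) and (ii), the improvement holds for every linear combination of the $\theta_i$ and for every choice of loss weights. It is strict in area $i$ unless that area has leverage one, in which case the predictor equals $y_i$. Part (iii) applies to the flat prior on $\sqrt A$, discussed by Gelman (2006), for which $\gamma=-1/2$.

\section{The Balanced Case: $D_1=\dots=D_m$}

Suppose that all sampling variances equal $D_0$. Then every $d_j$ equals $D_0$, and the $R_j$ coincide by symmetry. For the flat prior, (\ref{mse}) and (\ref{sum}) give
$$R_j=\frac2k\big\{1-A\,E[\pi(0\mid y)]\big\},\qquad
\sum_{i=1}^mM_i(\hat\theta^H)=mD_0-\frac{D_0^2}{A+D_0}\big\{k-2+2A\,E[\pi(0\mid y)]\big\}.$$
The James--Stein rule has relative savings loss $2/k$ for every $A$ (Efron and Morris 1973). So $\hat\theta^H$ ties with it at $A=0$ and improves on it for $A>0$. This agrees with the dominance for fixed $\theta$ proved by Kubokawa (1991).

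The James--Stein rule thus loses a total of 2, shared equally among the $k$ contrasts. By (\ref{sum}), unequal variances can change how the loss of $\hat\theta^H$ is shared, but can never raise its total above 2.

\section{A Connection to the Second-Order Theory}

For large $m$, the MSE of an empirical BLUP is usually approximated by adding a term $g_{3i}$ to the MSE of the BLUP (Kackar and Harville 1984; Prasad and Rao 1990). For likelihood-based estimators of $A$, Datta and Lahiri (2000) give
$$g_{3i}=\frac{2D_i^2}{(A+D_i)^3\sum_l(A+D_l)^{-2}},\qquad\mbox{so that}\qquad\sum_{i=1}^m\frac{A+D_i}{D_i^2}\,g_{3i}=2.$$
Theorem \ref{flat}(i) shows that, for $\hat\theta^H$, this weighted total is a true upper bound for every $m\ge p+3$, and is exact at $A=0$. The excess MSEs are nonnegative, so we also obtain the oracle inequality
$$\sum_{i=1}^mM_i(\hat\theta^H)\le\sum_{i=1}^mM_i(\hat\theta^{BLUP}(A))+2\max_i\frac{D_i^2}{A+D_i}.$$
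It needs no condition on the leverages or on the spread of the $D_i$.

\section{Concluding Remarks}

We have shown that the harmonic prior predictor is ensemble minimax for every pattern of sampling variances, when it shrinks toward zero or toward a common mean. We have also found a scale invariant prior whose predictor dominates the direct estimator area by area, for every design with $m\ge p+4$.

We have not proved the area by area statement for the flat prior in full. Our proof gives $R_j<1$ for $j\ge3$ and for at least one of $j=1,2$, and we do not know whether the remaining contrast can have $R_j>1$. For the same reason, Theorem \ref{flat}(ii) is not stated for general covariates. Theorem \ref{power} leaves the exponents $0\le\gamma<1/2$ undecided for area by area dominance. We conjecture that it holds for all of them.

\appendix
\section{Regularity Conditions and Lemmas}

\begin{description}
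\item {\it R1:} ${\rm rank}(X)=p<m$.
\item {\it R2:} $h>0$ on $(0,\infty)$, and $\int_0^\infty h(a)(1+a)^{-k/2}da<\infty$.
\item {\it R3:} $h$ is positive, nondecreasing and continuously differentiable on $(0,\infty)$, and $ah'(a)/h(a)\le\gamma$ for some $\gamma<k/2-1$. We put $h(0)=h(0+)$.
\end{description}
Condition R3 gives $h(a)=O(a^\gamma)$ as $a\to\infty$, and so it implies R2. It holds for $h(a)=a^\gamma$ when $0\le\gamma<k/2-1$.

The vector $u=(u_1,\dots,u_k)'$ is standard normal. Put
$$L_a(u)=\frac{L_{RE}(a)}{L_{RE}(A)}=\prod_{j=1}^kr_j(a)^{1/2}\exp\big[\{1-r_j(a)\}u_j^2/2\big],$$
$$F(u)=\int_0^\infty h(a)L_a(u)\,da,\qquad G_j(u)=\int_0^\infty r_j(a)h(a)L_a(u)\,da.$$
Then $\pi(a\mid y)=h(a)L_a/F$ and $\rho_j=G_j/F$. Since $0<r_j(a)<1/b_j$ for $a>0$, we have
\begin{equation}\label{range}
0<\rho_j<1/b_j .
\end{equation}
Under R2 we may differentiate in $u$ under the integral sign. Let $\partial_j=\partial/\partial u_j$, and let $C_{ij}=\pa{r_ir_j}-\rho_i\rho_j$. Then
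\begin{equation}\label{deriv}
\partial_j\log F=u_j(1-\rho_j),\qquad \partial_i\rho_j=-u_iC_{ij}.
\end{equation}
All the $r_j$ are strictly decreasing in $a$, so $C_{ij}>0$. In particular, $\rho_j$ is strictly decreasing in $u_j^2$, and hence $R_j>0$.

The $r_j$ are bounded. It follows that every partial derivative of $F$ or $G_j$, after division by $F$, is bounded by a polynomial in $u$. This justifies each use below of the Gaussian integration by parts formula
\begin{equation}\label{ibp}
E[\,{\rm div}\,\Phi(u)-u'\Phi(u)\,]=0,
\end{equation}
which holds for smooth vector fields $\Phi$ that, together with their first derivatives, have polynomial growth.

The first lemma is the usual orthogonal decomposition of the prediction error (Kackar and Harville 1984), written in terms of the contrasts.

\begin{lem}\label{canon}
Under R1 and R2, formula (\ref{mse}) holds, and
\begin{equation}\label{excess}
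M(\hat\theta^h)-M(\hat\theta^{BLUP}(A))=DU\diag\Big(\frac{R_j}{A+d_j}\Big)U'D .
\end{equation}
For a constant $c$, the same formulas hold for $y+c(\hat\theta^h-y)$, with $\rho_j$ replaced by $c\rho_j$.
\end{lem}

\begin{proof}
Let $\Lambda=\diag(A+d_j)$ and $e=y-\theta$. Then ${\rm Cov}(z)=\Lambda$ and ${\rm Cov}(e,z)=DU$. The error of the BLUP is $e-DU\Lambda^{-1}z$. It has mean zero and is uncorrelated with $z$, so it is independent of $z$. Its covariance matrix is $D-DU\Lambda^{-1}U'D$.

By (\ref{HB}), $\hat\theta^h-\hat\theta^{BLUP}(A)=DU\Lambda^{-1/2}w$, where $w_j=u_j(1-\rho_j)$ is a function of $z$. Each $\rho_j$ is even in every coordinate of $u$, so $E(ww')=\diag(R_j)$. This proves (\ref{excess}) and the first part of (\ref{mse}). The second part follows from $Eu_j^2=1$. The argument is unchanged if $\rho_j$ is replaced by $c\rho_j$.
\end{proof}

\begin{lem}\label{ident}
Under R1 and R3, we have:
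\begin{description}
\item (i) the identity (\ref{sum});
\item (ii) the inequality (\ref{key}), for every $j$;
\item (iii) $R_j-R_i\le\epsilon/(2-\epsilon)$ for $i<j$, where $\epsilon=(d_j-d_i)/(A+d_j)$.
\end{description}
\end{lem}

\begin{proof}
(i) Let ${\cal L}=\sum_j(\partial_j^2-u_j\partial_j)$. Direct differentiation gives
$$\frac{{\cal L}L_a}{L_a}=\sum_j(1-r_j)(1-r_ju_j^2),\qquad
\frac{\partial\log L_a}{\partial a}=-\frac12\sum_j\frac{1-r_ju_j^2}{a+d_j}.$$
Since $1-r_j=(a-A)/(a+d_j)$, we obtain
\begin{equation}\label{flow}
{\cal L}L_a=-2(a-A)\frac{\partial L_a}{\partial a}.
\end{equation}
Multiply by $h(a)$ and integrate by parts in $a$. The boundary term at infinity vanishes, because $ah(a)L_a=O(a^{1+\gamma-k/2})$. Hence
\begin{equation}\label{LF}
\frac{{\cal L}F}{F}=2+2\pa{\eta}-2A\pi(0\mid y).
\end{equation}
The left side is bounded by a polynomial in $u$. Also $\eta\le\gamma$ and $\pi(0\mid y)\ge0$. So the last two terms in (\ref{LF}) are separately bounded by polynomials.

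Now apply (\ref{ibp}) to $\Phi=\nabla F/F$. By (\ref{deriv}),
$$E[{\cal L}F/F]=E\|\nabla\log F\|^2=\sum_jR_j .$$
Together with (\ref{LF}), this is (\ref{sum}).

(ii) Fix $j$, write $G=G_j$, and let ${\cal L}_j={\cal L}+2u_j^{-1}\partial_j$. We have
$$2u_j^{-1}\partial_jL_a=2(1-r_j)L_a,\qquad -2(a-A)\frac{\partial\log r_j}{\partial a}=2(1-r_j).$$
So (\ref{flow}) implies ${\cal L}_j(r_jL_a)=-2(a-A)\,\partial(r_jL_a)/\partial a$. Integrate by parts in $a$ as before, and drop the nonpositive boundary terms at $a=0$. This gives
\begin{equation}\label{LG}
\frac{{\cal L}_jG}{G}\le2+2\pa{\eta}_j,\qquad
\frac{{\cal L}_jF}{F}\le2+2\pa{\eta}+2(1-\rho_j).
\end{equation}
Apply (\ref{ibp}) to $\Phi=u_j^2(\nabla G/F+G\nabla F/F^2)$. The two terms containing $\nabla G'\nabla F$ cancel, and we are left with
$$E\Big[u_j^2\rho_j\Big(\frac{{\cal L}_jG}{G}+\frac{{\cal L}_jF}{F}\Big)\Big]=2E\big[u_j^2\rho_j\|\nabla\log F\|^2\big].$$
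The right side is positive, by (\ref{deriv}) and $R_j>0$. Substituting (\ref{LG}) and dividing by 2 proves (\ref{key}).

(iii) If $d_i=d_j$, then $R_i=R_j$ by symmetry. Assume that $d_i<d_j$, and write $\xi_l=1-\rho_l$. Apply the identity $E[H]=E[u_i^2H-u_i\partial_iH]$ to $H=u_j^2\xi_j^2$. By (\ref{deriv}),
$$R_j=E[u_i^2u_j^2\,\xi_j(\xi_j-2C_{ij})].$$
The same formula holds with $i$ and $j$ interchanged. With $\Delta=\xi_j-\xi_i$, subtraction gives
\begin{equation}\label{pair}
R_j-R_i=E[u_i^2u_j^2Q],\qquad Q=\Delta(\xi_i+\xi_j-2C_{ij}).
\end{equation}
The definition of $r_l$ gives $r_i-(1-\epsilon)r_j=\epsilon r_ir_j$. Taking posterior means, we find
\begin{equation}\label{cov}
C_{ij}=\Delta/\epsilon+\rho_j\xi_i .
\end{equation}
Therefore
$$Q=\Delta(2\xi_i\xi_j-\kappa\Delta),\qquad \kappa=(2-\epsilon)/\epsilon>0.$$
Since $C_{ij}>0$, (\ref{cov}) shows that $\Delta\ge-\epsilon\rho_j\xi_i$. Since $\epsilon<b_j$, (\ref{range}) shows that $\epsilon\rho_j<1$. We consider two cases.

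If $\xi_i\ge0$, then $\Delta\ge-\xi_i$, so $\xi_j\ge0$. Both $\xi_i$ and $\xi_j$ then lie in $[0,1]$. Maximizing the quadratic in $\Delta$ gives $Q\le(\xi_i\xi_j)^2/\kappa\le1/\kappa$.

If $\xi_i<0$, then $\Delta\ge\epsilon\rho_j|\xi_i|>0$, and
$$2\xi_i\xi_j-\kappa\Delta\le|\xi_i|\{2(\rho_j-1)-(2-\epsilon)\rho_j\}=|\xi_i|(\epsilon\rho_j-2)<0.$$
So $Q<0$ in this case.

Thus $Q\le1/\kappa$ everywhere. Since $E[u_i^2u_j^2]=1$, part (iii) follows from (\ref{pair}).
\end{proof}

\section{Proof of Theorem \ref{flat}}

Here $h\equiv1$ and $k\ge3$. So R3 holds with $\gamma=0$, and $\eta=0$. We take the parts in the order (i), (iv), (iii), (ii).

\subsection{Proof of part (i)}
By (\ref{excess}), the left side equals
$$\tr\Big\{(AI_m+D)\,U\diag\Big(\frac{R_j}{A+d_j}\Big)U'\Big\}=\sum_jR_j,$$
because $U'(AI_m+D)U=\diag(A+d_j)$. Now use (\ref{sum}).

\subsection{Proof of part (iv)}
We first show, for any $X$, that
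\begin{equation}\label{third}
R_j<1\quad\mbox{for every } j\ge3 .
\end{equation}
If $b_j\ge1/2$, then $0<\rho_j<2$ by (\ref{range}), and (\ref{mse}) gives $R_j<1$. Suppose that $b_j<1/2$. For each $i<j$, the number $\epsilon$ in Lemma \ref{ident}(iii) is less than $b_j$, so $R_j\le R_i+1/3$. Taking $i=1$ and $i=2$, and using (\ref{sum}), we get
$$3R_j\le R_1+R_2+R_j+\tfrac23\le\tfrac83 .$$
This proves (\ref{third}). Moreover, $R_1+R_2\le2-R_3<2$, so at least one of $R_1$ and $R_2$ is less than one.

When $p=0$, we may take $U=I_m$ and $d_i=D_i$. Then (\ref{mse}) reads $M_i(\hat\theta^H)=D_i-D_i^2(1-R_i)/(A+D_i)$, and part (iv) follows.

\subsection{Proof of part (iii)}
Let $W=\diag(W_i)$ have positive entries, and let $U_j$ be the $j$th column of $U$. By (\ref{mse}),
$$\sum_{i=1}^mW_i\{D_i-M_i(\hat\theta^H)\}=\sum_{j=1}^kc_j(1-R_j),\qquad c_j=\frac{U_j'DWDU_j}{A+d_j}>0 .$$
We claim that this sum is positive whenever
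\begin{equation}\label{top}
c_k=\max_jc_j .
\end{equation}
If every $R_j\le1$, the claim follows from $R_k<1$, which is a case of (\ref{third}). Otherwise $R_j>1$ for some $j<k$. By (\ref{sum}), every $l\ne j$ then satisfies $1-R_l\ge R_j-1>0$. Hence $c_k(1-R_k)+c_j(1-R_j)\ge0$. The remaining $k-2\ge1$ terms are positive, which proves the claim.

For $W=D^{-1}$ we have $c_j=d_j/(A+d_j)$, which is nondecreasing in $j$. So (\ref{top}) holds, and part (iii) follows.

\subsection{Proof of part (ii)}
We check (\ref{top}) for $W=I_m$. If $p=0$, then $c_j=d_j^2/(A+d_j)$ is nondecreasing in $j$, and we are done.

Now let $X={\bf 1}$, and order the areas so that $D_1\le\dots\le D_m$. The vector $DU_j-d_jU_j$ is orthogonal to the columns of $U$. It therefore equals $\alpha_j{\bf 1}$ for some $\alpha_j$, and
$$\|DU_j\|^2=d_j^2+m\alpha_j^2 .$$
It suffices to prove that
\begin{equation}\label{norm}
\|DU_j\|^2\le d_jd_k\qquad(j<k),
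\end{equation}
since this gives $c_j\le d_kd_j/(A+d_j)\le d_k^2/(A+d_k)\le c_k$.

If $\alpha_j=0$, then (\ref{norm}) is clear. Suppose that $\alpha_j\ne0$. Then no $D_i$ equals $d_j$, and the $i$th element of $U_j$ is $\alpha_j/(D_i-d_j)$. Let $q$ be the number of $D_i$ that exceed $d_j$. Cauchy's interlacing theorem gives $d_j\le d_{k-1}\le D_{m-1}$, so $q\ge2$. Since ${\bf 1}'U_j=0$, we have $q<m$ and
$$\sigma:=\sum_{D_i>d_j}\frac1{D_i-d_j}=\sum_{D_i<d_j}\frac1{d_j-D_i}\ge\frac{m-q}{d_j}.$$
Since $\|U_j\|=1$, the Cauchy--Schwarz inequality gives
$$\frac1{\alpha_j^2}=\sum_i\frac1{(D_i-d_j)^2}\ge\frac{\sigma^2}{q}+\frac{\sigma^2}{m-q}.$$
Hence $m\alpha_j^2\le q(m-q)/\sigma^2\le d_j\,q/\sigma$.

The number $q/\sigma$ is the harmonic mean of the $q$ positive differences $D_i-d_j$. It is at most their arithmetic mean, and so at most $(D_{m-1}+D_m)/2-d_j$. Finally, $(0,\dots,0,1,-1)'/\sqrt2$ is a unit vector orthogonal to ${\bf 1}$, so $d_k\ge(D_{m-1}+D_m)/2$. Thus $m\alpha_j^2\le d_j(d_k-d_j)$, which is (\ref{norm}).

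\section{Proof of Theorem \ref{power}}

\subsection{Proof of part (i)}
Here $\eta(a)=\gamma(1-A/a)\le\gamma$ and $h(0)=0$. The bound $2+2\gamma$ follows from (\ref{sum}), as in the proof of Theorem \ref{flat}(i). By (\ref{mse}), it remains to show that $R_j<1$ for every $j$. If $b_j\ge1/2$, this follows from (\ref{range}). Assume that $b_j<1/2$.

The function $\eta$ is nondecreasing in $a$ and $r_j$ is decreasing, so $\pa{\eta}_j\le\pa{\eta}$. We can also write
$$\eta=\gamma\,\frac{1-r_j}{1-b_jr_j},$$
which is a concave function of $r_j$ on $(0,1/b_j)$. By Jensen's inequality and (\ref{key}),
$$E[u_j^2\rho_j\psi(\rho_j)]>0,\qquad\mbox{where}\quad\psi(t)=3-t+2\gamma\,\frac{1-t}{1-b_jt}.$$
The function $\psi$ is concave and strictly decreasing on $(0,1/b_j)$. This interval contains 2, and
$$\psi(2)=1-\frac{2\gamma}{1-2b_j}\le0,$$
because $\gamma\ge1/2$. The tangent line at 2 therefore gives $\psi(t)\le|\psi'(2)|(2-t)$. Hence $1-R_j=E[u_j^2\rho_j(2-\rho_j)]>0$.

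\subsection{Proof of part (ii)}
For the flat prior, (\ref{key}) reads $E[u_j^2\rho_j(3-\rho_j)]>0$. With $c=2/3$,
$$E[u_j^2\,c\rho_j(2-c\rho_j)]=\tfrac49\,E[u_j^2\rho_j(3-\rho_j)]>0 .$$
The result follows from Lemma \ref{canon}.

\subsection{Proof of part (iii)}
Condition R2 holds, so Lemma \ref{canon} applies with $U=I_m$. Take $A=1$, $D_1=D_2=\delta$ and $D_3=\dots=D_m=1/\delta$, where $0<\delta\le1$. Fix $u$ with $S=u_1^2+u_2^2>0$. The posterior density is proportional to
$$\frac{a^\gamma}{a+\delta}\exp\Big\{-\frac{(1+\delta)S}{2(a+\delta)}\Big\}\prod_{j\ge3}r_j^{1/2}e^{(1-r_j)u_j^2/2}.$$
For $j\ge3$ we have $r_j\le2$, and $r_j\to1$ as $\delta\to0$. The displayed function and its product with $r_1$ are both bounded by a multiple of $a^\gamma\min(1,1/a)$, where the multiple depends on $u$ but not on $\delta$. This bound is integrable because $-1<\gamma<0$. By dominated convergence, as $\delta\to0$,
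$$\rho_1\to\frac{\int_0^\infty a^{\gamma-2}e^{-S/(2a)}da}{\int_0^\infty a^{\gamma-1}e^{-S/(2a)}da}=-\frac{2\gamma}{S}.$$
Since $S\sim\chi^2_2$, we have $E(1/S)=\infty$. Fatou's lemma gives
$$\liminf_{\delta\to0}R_1\ge E\big[u_1^2(1+2\gamma/S)^2\big]=\tfrac12E\big[S(1+2\gamma/S)^2\big]=\infty .$$
So $R_1>1$ for small $\delta$, and then $M_1(\hat\theta^h)>D_1$ by (\ref{mse}).

\section*{References}
\begin{description}
\item Bakry, D., Gentil, I. and Ledoux, M. (2014). {\it Analysis and Geometry of Markov Diffusion Operators}. Springer.
\item Brown, L. D., Nie, H. and Xie, X. (2011). Ensemble minimax estimation for multivariate normal means. Manuscript, University of Pennsylvania.
\item Datta, G. S. and Lahiri, P. (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. {\it Statistica Sinica} 10, 613--627.
\item Datta, G. S., Rao, J. N. K. and Smith, D. D. (2005). On measuring the variability of small area estimators under a basic area level model. {\it Biometrika} 92, 183--196.
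\item Efron, B. and Morris, C. (1973). Stein's estimation rule and its competitors: an empirical Bayes approach. {\it J. Amer. Statist. Assoc.} 68, 117--130.
\item Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places: an application of James--Stein procedures to census data. {\it J. Amer. Statist. Assoc.} 74, 269--277.
\item Gelman, A. (2006). Prior distributions for variance parameters in hierarchical models. {\it Bayesian Analysis} 1, 515--534.
\item Hirose, M. Y. and Lahiri, P. (2017). A new model variance estimator for an area level small area model to solve multiple problems simultaneously. arXiv:1701.04176.
\item James, W. and Stein, C. (1961). Estimation with quadratic loss. {\it Proc. Fourth Berkeley Symp. Math. Statist. Probab.} 1, 361--379.
\item Kackar, R. N. and Harville, D. A. (1984). Approximations for standard errors of estimators of fixed and random effects in mixed linear models. {\it J. Amer. Statist. Assoc.} 79, 853--862.
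\item Kubokawa, T. (1991). An approach to improving the James--Stein estimator. {\it J. Multivariate Anal.} 36, 121--126.
\item Li, H. and Lahiri, P. (2010). An adjusted maximum likelihood method for solving small area estimation problems. {\it J. Multivariate Anal.} 101, 882--892.
\item Maruyama, Y., Brown, L. D. and George, E. I. (2022). Ensemble minimaxity of James--Stein estimators. arXiv:2206.10856.
\item Morris, C. N. (1983). Parametric empirical Bayes inference: theory and applications. {\it J. Amer. Statist. Assoc.} 78, 47--55.
\item Morris, C. N. and Lysy, M. (2012). Shrinkage estimation in multilevel normal models. {\it Statist. Sci.} 27, 115--134.
\item Morris, C. and Tang, R. (2011). Estimating random effects via adjustment for density maximization. {\it Statist. Sci.} 26, 271--287.
\item Prasad, N. G. N. and Rao, J. N. K. (1990). The estimation of the mean squared error of small-area estimators. {\it J. Amer. Statist. Assoc.} 85, 163--171.
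\item Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. {\it Ann. Statist.} 9, 1135--1151.
\item Tan, Z. (2015). Improved minimax estimation of a multivariate normal mean under heteroscedasticity. {\it Bernoulli} 21, 574--603.
\end{description}

\end{document}
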